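# Convergent Two-Parameter Description of Narrow-Band Wave Trains and the Exact Limit of Its Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider wave trains of amplitude $\varepsilon$ and spectral width $\mu$ governed by the Klein–Gordon equation with an arbitrary polynomial nonlinearity. The two-parameter method of Lukomsky and Gandzha reduces this equation to a high-order nonlinear Schrödinger equation given by a formal series. We prove that this series, summed over $\mu$, converges in $\varepsilon$ when the total detuning of the interacting modes stays below an explicit number $\kappa_*$, fixed by a five- or six-wave resonance. For any $\kappa<\kappa_*$, the summed equation reproduces exact solutions with an error of at most $\varepsilon e^{-\kappa/\mu}$ at times of order $1/(\varepsilon\min(\varepsilon,\mu))$. No relation between the two small parameters is assumed. The exponent $\kappa_*$ is the best possible for every nonlinear polynomial.

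## 1. Introduction

A narrow-band wave train in a nonlinear dispersive medium is a carrier wave with a slowly varying complex amplitude $A$. The wave frequency depends on both the wave number and the amplitude. The lowest terms of this dependence lead to the nonlinear Schrödinger equation (NLSE)
$$A_t+a_1A_x+ia_2A_{xx}=ia_{0,0,0}|A|^2A .$$
Its dispersive and nonlinear terms are comparable when the amplitude $\varepsilon$ and the spectral width $\mu$ are of the same order. Short pulses require further terms in $\mu$, and long trains require further terms in $\varepsilon$.

Lukomsky and Gandzha [1] kept the two parameters independent and gave an algorithm for the coefficients of any order. Hamiltonian versions of the first orders were obtained in [2]. These expansions are formal. Their convergence and their error were left open.

There are several groups of rigorous results. For $\varepsilon\sim\mu$, the NLSE holds at times of order $\varepsilon^{-2}$ with a power-law error [3, 4]. This was extended to rough and quasi-periodic envelopes [5, 6] and to approximations of any fixed order [7]. Analytic envelopes were used to suppress resonances in [8, 9]. Exponentially small remainders with unspecified exponents are known from averaging theory [10] and for breather-like solutions [11]. Sharp exponents are known for the tails of small breathers [12, 13], which are special time-periodic solutions. At fixed amplitude, Whitham's theory [14] has been justified for equations of NLSE type [15]. We know of no result that gives the convergence of the envelope series, an error bound uniform in both parameters, or the best exponent for general envelopes. This paper provides all three.

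Consider the Klein–Gordon equation
$$u_{tt}-u_{xx}+u+f(u)=0,\qquad f(u)=\sum_{p=2}^P\alpha_pu^p\not\equiv0,\tag{1}$$
with real $\alpha_p$. The equation of [1] with a positive linear coefficient takes this form after scaling. Let $k_0\ge0$ be the carrier wave number, and put
$$\omega(k)=\sqrt{1+k^2},\quad \omega_0=\omega(k_0),\quad v=k_0/\omega_0,\quad \theta=\omega_0t-k_0x .$$
For $a(x)=\int e^{-iqx}\hat a(dq)$, where $\hat a$ is a complex measure, set $\|a\|_s=\int e^{s|q|}|\hat a|(dq)$. We say that the initial envelope has amplitude $\varepsilon$ and width $\mu$ if
$$\|A_0\|_{1/\mu}\le\varepsilon.\tag{2}$$
This class contains localized, periodic, and quasi-periodic analytic profiles $\varepsilon a(\mu x)$.

Put $m=4$ if $f$ is odd, and $m=3$ otherwise. A group of $m$ carrier waves is in resonance with two waves whose wave numbers are $\frac12(mk_0\pm\sqrt{m^2-4}\,\omega_0)$. The nearer one is separated from the carrier by
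$$\kappa_*=\tfrac12\bigl(\sqrt5\,\omega_0-k_0\bigr)\quad(m=3),\qquad \kappa_*=\sqrt3\,\omega_0-k_0\quad(m=4).\tag{3}$$
We show that this number governs the convergence of the expansions (Section 3), the accuracy of the summed equation (Section 4), and the limit of accuracy of envelope equations (Section 5). Positive constants $C$ and $c$ never depend on $\varepsilon$, $\mu$, or the order of a term.

## 2. Spectral Representation and Resonances

We write the solution as
$$u=\sum_nu_ne^{in(\theta+\varphi)},\qquad u_1=B,\quad u_{-n}=u_n^*,\tag{4}$$
where the real phase $\varphi(x,t)$ is at our disposal. The envelope is $A=Be^{i\varphi}$, and $\eta=-\varphi_x$ is the local shift of the wave number. All harmonics will be expressed through $Z=(B,B^*,\eta)$.

A *mode* is a pair $\ell=(\tau,q)$. Here $\tau=1,-1,0$ selects $B$, $B^*$, or $\eta$, and $q$ is the Fourier variable. To a collection of modes we attach the numbers
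$$n=\sum\tau_j,\quad K=\sum q_j,\quad S=\sum|q_j|,\quad \Lambda=\sum\lambda_{\tau_j}(q_j),$$
where
$$\lambda_\pm(q)=\pm[\omega(k_0\pm q)-\omega_0],\qquad\lambda_0(q)=vq.$$
We call $S$ the *total detuning*. Note that $|K|,|\Lambda|\le S$. A subscript $I$ refers to a subcollection $I$.

By a *series* we mean an expression
$$a[Z]=\sum_{N\ge0}\int a_N(\ell_1,\dots,\ell_N)\,e^{-iKx}\,\hat Z(d\ell_1)\cdots\hat Z(d\ell_N)$$
with symmetric Borel kernels $a_N$ of degree $N$. The letters $n,K,\Lambda$ also denote multiplication of the kernels by these numbers, so that $\partial_x=-iK$. A single series $U=\sum u_n$ contains all harmonics, $u_n$ being its part with the given $n$.

We seek evolution equations of the form
$$Z_t=i\lambda Z+g[Z],\qquad\varphi_t=\Omega[Z]-\omega_0.\tag{5}$$
The series $g_\tau$ start at degree two and have $n=\tau$, while $\Omega$ has $n=0$. The time derivative of a series is then $D=i\Lambda+D_g$, where
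$$(D_ga)_M=\sum_{N+N'-1=M}N\Bigl\langle\sum_\tau a_N\bigl((\tau,K_I),\ell_{I^c}\bigr)\,g_{\tau,N'}(\ell_I)\Bigr\rangle .\tag{6}$$
The brackets denote the average over all $N'$-element subsets $I\subset\{1,\dots,M\}$. The operator $D$ commutes with $n$.

Since $|K_I|+S_{I^c}\le S$, the kernels of $ab$ and $Da$ in a region $S\le\kappa$ depend only on the kernels of $a$, $b$, and $g$ in that region. All calculations can therefore be restricted to it.

Substitution of (4) into (1) gives
$$\mathcal R\equiv(D+i\Omega n)^2U-\bigl(\partial_x-i(k_0+\eta)n\bigr)^2U+U+f(U)=0.\tag{7}$$
We use two choices of the phase.

* *Fixed phase.* Here $\varphi=0$, $\Omega=\omega_0$, $B=A$, and the modes with $\tau=0$ are absent. We write $U=V$ and $g_+=F$. This is the scheme of [1].
* *Running phase.* Here $\Omega=\omega_0+v\eta+\dots$ is prescribed, and $g_0=-\partial_x(\Omega-\omega_0-v\eta)$.

In both cases, (7) holds identically in degree one. In degree $N\ge2$, the unknown kernels enter as $\Delta U_N$ for $n\ne\pm1$, and as $i\Gamma_\pm g_{\pm,N}$ for $n=\pm1$. The divisors are
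$$\Delta=1-\tilde\omega^2+\tilde k^2,\qquad\Gamma_\pm=\tilde\omega\pm\omega(\tilde k),$$
with $\tilde\omega=n\omega_0+\Lambda$ and $\tilde k=nk_0+K$. All other terms contain unknown kernels of lower degree only. Hence (7) has a unique formal solution in any region $S\le\kappa$ where the divisors do not vanish. For odd $f$, only odd $n$ occur.

To estimate the divisors, we pass to the rest frame of the carrier:
$$E=\omega_0\tilde\omega-k_0\tilde k,\qquad Q=\omega_0\tilde k-k_0\tilde\omega,\qquad\Delta=1-E^2+Q^2.$$
Both $E$ and $Q$ are sums over the modes. A single mode satisfies
$$E_j=\tau_j\sqrt{1+Q_j^2},\qquad q_j=\omega_0Q_j+\tau_jk_0\Bigl(\sqrt{1+Q_j^2}-1\Bigr).\tag{8}$$
Thus $|q_j|\ge h(|Q_j|)$, where $h(z)=\omega_0z-k_0(\sqrt{1+z^2}-1)$. This function is increasing and concave with $h(0)=0$, and hence subadditive.

Put $z=\sum|Q_j|$ and $w=\sqrt{1+z^2}$. Then $h(z)\le S$. Since $\kappa_*=h(\sqrt{m^2/4-1})$, the condition $S\le\kappa<\kappa_*$ keeps $w$ below $m/2$ by a fixed margin. The function $\sqrt{1+z^2}-1$ is superadditive, so
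$$|E-n|\le w-1,\qquad Q^2\le w^2-1 .$$
It follows that
$$-\Delta\ge(|n|+1)(|n|+1-2w)\quad\text{for }|n|\ge m-1,$$
$$\Delta\ge1-(w-1)^2\ge\tfrac34\quad\text{for }n=0,\ m=3.$$
For $n=\pm1$, the inequality $\omega_0\omega(\tilde k)\pm k_0\tilde k\ge1$ gives
$$\pm\omega_0\Gamma_\pm=\pm E+\omega_0\omega(\tilde k)\pm k_0\tilde k\ge3-w\ge1.$$
Therefore, in the region $S\le\kappa<\kappa_*$ and for any number of modes,
$$|\Delta|\ge c(1+n^2)\quad(n\ne\pm1),\qquad|\Gamma_\pm|\ge c\quad(n=\pm1).\tag{9}$$

## 3. Convergence of the Two-Parameter Expansions

Bounds (9) alone do not give convergence, because the factor $N$ in (6) can produce factorial growth. We remove it by putting the nonlinear frequency shift into the phase, as in Whitham's theory [14]. The amplitude $B$ stays complex, as in Grenier's treatment of the semiclassical NLSE [16], so it is allowed to vanish.

By Lyapunov's theorem [17], the small oscillations of $y''+y+f(y)=0$ are given by convergent power series. We parametrize them by the first Fourier coefficient $B$. This gives a frequency $\nu(BB^*)=1+\dots$ and a series $U^0(B,B^*)=B+B^*+\dots$, whose first harmonic is $B$, such that
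$$(1-\nu^2n^2)U^0+f(U^0)=0.\tag{10}$$
We prescribe
$$\Omega=\sqrt{(k_0+\eta)^2+\nu^2(BB^*)}\tag{11}$$
and put $U=U^0+W$. The series $W$ starts at degree two and has no part with $n=\pm1$.

Fix $0<\kappa<\kappa_*$ and introduce the norms
$$[a]=\sum_N(1+N)\sup_{S\le\kappa}|a_N|,\qquad[a]'=[a/S].$$
The second is defined for kernels vanishing at $S=0$. For $g$, we sum the norms of the components. Directly from the definitions,
$$[ab]\le[a][b],\quad[ab]'\le[a][b]',\quad[a]\le\kappa[a]',\quad[\Lambda a]',\,[Ka]'\le[a].\tag{12}$$
The key estimate is
$$[D_ga]'\le2\,[a]\,[g]'.\tag{13}$$
To prove it, bound the kernel of $g$ in (6) by $S_I\sup|g_{N'}/S|$. Each mode belongs to a fraction $N'/M$ of the subsets $I$, so $\langle S_I\rangle=N'S/M$. The weight of this term in $[D_ga]'$ is therefore $(1+M)NN'/M\le2NN'$. Summation over $N$ and $N'$ gives (13). Thus the time derivative is a *bounded* operator on these series.

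Now replace $Z$ by $rZ$ and divide $U$, $g$, and $\mathcal R$ by $r$. As $r\to0$, the prescribed quantities behave as follows:

* $U^0\to B+B^*$ in the norm $[(1+n^2)\,\cdot\,]$;
* $\Omega\to\omega_0$ and $k_0+r\eta\to k_0$ in the norm $[\,\cdot\,]$;
* $g_0\to0$ in the norm $[\,\cdot\,]'$;
* the coefficients of $r^{-1}f(r\,\cdot)$ tend to zero.

We regard $\mathcal R$ as a function of $r$ and of $(W,g_+,g_-)$. The latter is measured in the Banach norm $[(1+n^2)W]'+[g_+]'+[g_-]'$. For odd $f$, we keep only odd $n$.

The terms of (7) that contain none of $D$, $\partial_x$, and $W$ cancel by (10) and (11). Every other term has a finite primed norm by (12) and (13). Hence $\mathcal R$ is a bounded polynomial map into the space of series of degree at least two with norm $[\,\cdot\,]'$. Its coefficients are continuous in $r$.

At $r=0$, this map vanishes at the origin, and its derivative there is
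$$(W,g_+,g_-)\mapsto\Delta W+i\Gamma_+g_++i\Gamma_-g_- .$$
By (9), the derivative has a bounded inverse. The implicit function theorem gives a solution for some $r>0$. Undoing the scaling, we obtain
$$|U_N|\le C^N,\qquad|g_{\tau,N}|\le C^NS\qquad(S\le\kappa).\tag{14}$$
Uniqueness of the formal solution implies $u_{-n}=u_n^*$ and $g_-=g_+^*$.

It remains to return to the fixed phase. Let $(V,F)$ be the formal fixed-phase solution. Take $\varphi$ instead of $\eta=-\varphi_x$ as the third field, with $\varphi_t=\Omega-\omega_0$. Put $A=Be^{i\varphi}$ and define
$$U=e^{-i\varphi n}V[A],\qquad B_t=e^{-i\varphi}\bigl(i\lambda_+A+F[A]\bigr)-i(\Omega-\omega_0)B .$$
By the chain rule, these series in $(B,B^*,\varphi)$ solve (7) with $u_1=B$. So does the solution (14) after the substitution $\eta=-\varphi_x$. The divisors of this problem are again those of (9), so the two solutions coincide. Setting $\varphi=0$ gives
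$$V[A]=U[A,A^*,0],\qquad F[A]=g_+[A,A^*,0]+i\bigl(\Omega[A,A^*,0]-\omega_0\bigr)A.$$
We have proved the following.

**Theorem 1.** *For every $\kappa<\kappa_*$, the kernels of the envelope equation and of all harmonics satisfy $|F_N|,|V_N|\le C^N$ in the region $S\le\kappa$. In the running-phase variables, the same expansions satisfy (14).*

The Taylor expansion of (7) in the $q_j$ is the system of undetermined coefficients solved in [1]. Thus $F_N$ and $V_N$ are the sums over all powers of $\mu$ of the order-$\varepsilon^N$ terms found there. For example, $V_2=-\alpha_2/\Delta$. For the second harmonic this is
$$\frac{\alpha_2}{3}-\frac{\alpha_2(q_1-q_2)^2}{9\omega_0^2}+\dots,$$
in agreement with the coefficients $b^{(2)}_{0,0}$, $b^{(2)}_{2,0}$, and $b^{(2)}_{1,1}$ of [1].

The proof also applies to complex $q_j$ with $S\le\kappa_c$, if $\kappa_c$ is small. Indeed, in that region $|\Lambda|\le CS$, $\Delta=1-n^2+O((1+|n|)\kappa_c)$, and $\Gamma_\pm=\pm2\omega_0+O(\kappa_c)$. By Cauchy's inequality, the part of $F_N$ or $V_N$ with $j$ derivatives is at most $C^N(S/\kappa_c)^j$. On class (2), the term of order $\varepsilon^N\mu^j$ is therefore at most
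$$(C\varepsilon)^Nj!\,(\mu/\kappa_c)^j.$$
In particular, the $\varepsilon$-series converges in each order of $\mu$, with a radius independent of that order.

## 4. Summed High-Order Nonlinear Schrödinger Equation

Fix $0<\kappa<\kappa_1<\kappa_*$. In the series $U$, $g$, $\Omega$, $V$, and $F$, we set all kernels of degree at least two equal to zero for $S>\kappa_1$. The only exception is $V_2=-\alpha_2/\Delta$, which is kept for all $q_j$. It is bounded because any two waves with wave numbers $k_1,k_2$ and frequencies $\pm\omega_1,\pm\omega_2$, where $\omega_j=\omega(k_j)$, satisfy
$$\bigl|1+(k_1+k_2)^2-(\omega_1\pm\omega_2)^2\bigr|=\bigl|1\pm2(\omega_1\omega_2\mp k_1k_2)\bigr|\ge1 .\tag{15}$$

For $\varepsilon\le\mu$, we use the fixed phase and solve
$$A_t=i\bigl[\omega(k_0+i\partial_x)-\omega_0\bigr]A+F[A],\qquad A(0)=A_0.\tag{16}$$
For $\varepsilon>\mu$, we write the same expansion in the running-phase variables and solve
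$$B_t=i\bigl[\omega(k_0+i\partial_x)-\omega_0\bigr]B+g_+[Z],\qquad\varphi_t=\Omega[Z]-\omega_0,\tag{17}$$
with $B(0)=A_0$ and $\varphi(0)=0$. In either case, (4) defines a real function $u_{\rm app}$. Let $u$ be the exact solution of (1) with the same Cauchy data. As in [1], both $u(x,0)$ and $u_t(x,0)$ are determined by $A_0$.

Substitution of $u_{\rm app}$ into (1) leaves a residual $\rho$, whose harmonics are those of $\mathcal R$ computed with the truncated kernels. The kernels of this series vanish for $S\le\kappa_1$ and are at most $C^N(1+S)^2$ everywhere. The series starts at degree $d=3$ for (16) and $d=2$ for (17). For $s\ge1$,
$$\sup_{S>\kappa_1}(1+S)^2e^{-sS}\le Ce^{-\kappa_1s}.$$
Hence, for small $\|Z\|_s$, the harmonics of the residual satisfy
$$\sum_n\|\rho_n\|_0\le C\|Z\|_s^d\,e^{-\kappa_1s}.\tag{18}$$

*The case $\varepsilon\le\mu$.* Take $s=1/\mu$. The linear flow of (16) preserves $\|A\|_s$. The map $F$ is analytic near zero, with $\|F[A]\|_s\le C\|A\|_s^3$. Therefore the solution exists and obeys $\|A\|_s\le2\varepsilon$ for $t\le T/\varepsilon^2$, if $T$ is small. By (18), $\|\rho\|_0\le C\varepsilon^3e^{-\kappa_1/\mu}$.

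Put $\hat\omega=\omega(i\partial_x)$ and $\psi=\hat\omega u-iu_t$. Equation (1) becomes
$$\psi_t=i\hat\omega\psi+if(u),\qquad u=\operatorname{Re}\hat\omega^{-1}\psi.$$
The function $\psi_{\rm app}$ obeys the same equation with the extra term $-i\rho$, and $\|\psi_{\rm app}\|_0\le C\varepsilon$.

We remove the quadratic term by the standard normal form $\chi=\psi+\Pi(\psi,\psi)$ [3, 18]. The kernels of $\Pi$, with signs $+$ for $\psi$ and $-$ for $\psi^*$, are
$$\frac{\alpha_2}{4\omega_1\omega_2\,[\omega(k_1+k_2)-(\pm\omega_1\pm\omega_2)]}.$$
By (15), the modulus of the square bracket is at least $1/(2\omega_1+2\omega_2)\ge1/(4\omega_1\omega_2)$. So $\Pi$ is bounded in $\|\cdot\|_0$. The new equation is
$$\chi_t=i\hat\omega\chi+i\bigl(f(u)-\alpha_2u^2\bigr)+2\Pi\bigl(\psi,if(u)\bigr).$$
Its nonlinear part has Lipschitz constant $C\varepsilon^2$ on the ball $\|\psi\|_0\le C\varepsilon$. As long as $\|\psi-\psi_{\rm app}\|_0\le\varepsilon$, it follows that
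$$\|\psi-\psi_{\rm app}\|_0\le C\int_0^t\Bigl(\varepsilon^2\|\psi-\psi_{\rm app}\|_0+\varepsilon^3e^{-\kappa_1/\mu}\Bigr)dt'.$$
Gronwall's inequality gives the bound $C\varepsilon e^{-\kappa_1/\mu}$ for $t\le T/\varepsilon^2$. For small $\mu$, this is less than $\varepsilon e^{-\kappa/\mu}$, so the estimate continues over the whole interval.

*The case $\varepsilon>\mu$.* The modes with $|q|>\kappa_1$ evolve freely. The others obey an ordinary differential equation in the Banach space of measures on $|q|\le\kappa_1$. We use a decreasing weight, as is usual for analytic data [8, 9]. Put
$$Y=\|Z\|_s,\qquad Y_1=\int_{|q|\le\kappa_1}|q|e^{s|q|}|\hat Z|(d\ell).$$
The factor $S$ in (14) gives, for small $Y$,
$$\|g[Z]\|_s\le\sum_{N\ge2}C^NNY^{N-1}Y_1\le C_1YY_1.$$
For $s(t)=1/\mu-3C_1\varepsilon t$, the upper derivative of $Y$ is thus at most $C_1(Y-3\varepsilon)Y_1$. Since $Y(0)\le2\varepsilon$, the solution exists and satisfies $Y\le2\varepsilon$ for $t\le T/(\varepsilon\mu)$, if $T$ is small. On this interval $s\ge(1-3C_1T)/\mu\ge1$, and
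$$|u_{\rm app}|\le C\varepsilon,\qquad|\rho|\le C\varepsilon^2e^{-(\kappa_1-CT)/\mu}.$$

The phase $\varphi$ can now be large, so we estimate $\delta=u-u_{\rm app}$ in physical space. Fix a point $(x_1,t_1)$ and put
$$H^2(t)=\int_{|x-x_1|\le1+t_1-t}\bigl(\delta_t^2+\delta_x^2+\delta^2\bigr)\,dx .$$
The interval shrinks with unit speed, so the boundary terms in the energy identity are nonpositive. As long as $|\delta|\le\varepsilon$, we have
$$H'\le C\varepsilon H+(2+2t_1)^{1/2}\sup|\rho|,\qquad H(0)=0.$$
Sobolev's inequality gives $|\delta(x_1,t_1)|\le CH(t_1)$. For $t_1\le T/(\varepsilon\mu)\le\mu^{-2}$, we obtain
$$|\delta(x_1,t_1)|\le C\varepsilon^2\mu^{-3}e^{-(\kappa_1-CT)/\mu}.$$
Choose $T$ so that $CT<(\kappa_1-\kappa)/2$. For small $\mu$, the right-hand side is then less than $\varepsilon e^{-\kappa/\mu}$. By d'Alembert's formula, a solution of (1) continues as long as it is bounded. The estimate therefore holds on the whole interval.

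The two cases together give the following result.

**Theorem 2.** *For every $\kappa<\kappa_*$, there are $\varepsilon_0,\mu_0,T>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $0<\mu\le\mu_0$ be arbitrary, and let $A_0$ satisfy (2). Then the envelope and the exact solution exist, and*
$$\sup_x|u-u_{\rm app}|\le\varepsilon\,e^{-\kappa/\mu}\qquad\text{for}\quad0\le t\le\frac{T}{\varepsilon\min(\varepsilon,\mu)}.\tag{19}$$

For $\varepsilon\le\mu$, this interval is the usual nonlinear time scale $\varepsilon^{-2}$. For $\mu\ll\varepsilon$, it is longer by the factor $\varepsilon/\mu$.

## 5. The Effect of High-Order Resonances

One might hope to pass the threshold $\kappa_*$ by a better definition of the envelope. We show that this is impossible.

By a *reduction* we mean any pair of series $V=A+A^*+\dots$ and $F$ in $(A,A^*)$ whose kernels are defined for all $q_j$ and bounded by $C^N$. The series $F$ starts at degree three and has $n=1$. The envelope obeys (16), and $u_{\rm app}$ is the real function built from the harmonics of $V$. We do not require that (7) hold or that the first harmonic equal $A$. The fixed-phase construction of Section 4 is an example.

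The obstruction is a nonzero interaction coefficient at a resonance, as in the theory of Zakharov and Schulman [19]. Take $L$ modes with $\tau_j=\pm1$ and amplitudes $\zeta_j$, and write $\zeta_I=\prod_{j\in I}\zeta_j$. We calculate *modulo all $\zeta_j^2$ and $\zeta_j^*$*. A sum
$$\sum_Id_I\zeta_I\,e^{i(\tilde\omega_It-\tilde k_Ix)},\qquad d_{\{j\}}=1,\tag{20}$$
over nonempty $I$ solves (1) in this sense exactly when
$$\Delta_Id_I+f_I=0\quad\text{for all }I.\tag{21}$$
Here $f_I$ is the coefficient of $\zeta_I$ in $f(\sum d_{I'}\zeta_{I'})$. Suppose that $\Delta_I\ne0$ for $2\le|I|<L$. Then (21) determines the $d_I$ with $|I|<L$, and hence the number $\mathcal M=f_{\{1,\dots,L\}}$.

The Appendix gives an integer $L$, depending only on $f$, with the following property. For every $\kappa>\kappa_*$, there are $L$ modes such that
$$S<\kappa,\quad n=m-1,\quad\Delta=0,\quad\mathcal M\ne0,\quad\Delta_I\ne0\ \ (2\le|I|<L).\tag{22}$$
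For these modes, (21) has no solution.

The envelope equation of any reduction, however, has a solution modulo $\zeta_j^2,\zeta_j^*$ of the form
$$A=\sum_{n_I=1}A_I\zeta_Ie^{i(\Lambda_It-K_Ix)},\qquad A^*=\sum_{n_I=-1}A_I\zeta_Ie^{i(\Lambda_It-K_Ix)},\tag{23}$$
with $A_{\{j\}}=1$. Indeed, each $A_I$ is found from the earlier ones by division by
$$\Lambda_I-\lambda_\pm(K_I)=\tilde\omega_I\mp\omega(\tilde k_I).$$
This number is nonzero by (22), since a subset with $n_I=\pm1$ is proper.

Let $A_0$ be the first sum in (23) plus the complex conjugate of the second, both taken at $t=0$. By Picard iteration, $u$ and $u_{\rm app}$ are analytic in small $(\zeta,\zeta^*)$ for $0\le t\le1$. Modulo $\zeta_j^2,\zeta_j^*$, the envelope equals (23), so $u_{\rm app}$ has the form (20).

If $u-u_{\rm app}$ vanished modulo $\zeta_j^2,\zeta_j^*$ for all $x$ and $0\le t\le1$, then (21) would have a solution. Consequently, at some point $(x,t)$ with $t\le1$, this difference has a nonzero Taylor coefficient $\delta_I$ at some monomial $\zeta_I$.

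Multiply the difference by $e^{-i\arg\zeta_I}$ and average over the phases of all $\zeta_j$. The result is $|\zeta_I|(\delta_I+O(|\zeta|^2))$. For small $\zeta$, some choice of phases therefore gives $|u-u_{\rm app}|\ge c|\zeta_I|$.

Finally, take $|\zeta_j|=c_0\varepsilon e^{-|q_j|/\mu}$. Since $|K_I|\le S_I$, condition (2) holds for a small fixed $c_0$. Also $|\zeta_I|\ge(c_0\varepsilon)^Le^{-\kappa/\mu}$. This proves the following.

**Theorem 3.** *For every polynomial $f\not\equiv0$ in (1), there is an integer $L$ with the following property. For every reduction and every $\kappa>\kappa_*$, there are $c,\varepsilon_1>0$ such that, for all $\varepsilon\le\varepsilon_1$ and $\mu>0$, some envelope satisfying (2) gives*
$$\sup_{x,\ 0\le t\le1}|u-u_{\rm app}|\ge c\,\varepsilon^Le^{-\kappa/\mu}.$$

Taking $\varepsilon=\mu\to0$ shows that no reduction satisfies (19) with $\kappa>\kappa_*$. The region in Theorem 1 is optimal as well. Suppose that kernels bounded by $C^N$ solved (7) for $S\le\kappa$ with $\kappa>\kappa_*$. Their truncation would be a reduction whose residual vanishes modulo $\zeta_j^2,\zeta_j^*$, and this would again give a solution of (21).

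As an illustration, take the example of [1], where $f(u)=-u^3/6$ and $k_0=1$. Here $m=4$, $L=5$, and $\kappa_*=\sqrt6-1$. The spectrum of the envelope $\varepsilon\operatorname{sech}(x/l)$ decays as $e^{-\pi l|q|/2}$. For small $\varepsilon$ and large $l$, Theorem 2 gives a relative error of at most $Ce^{-\pi\kappa l/2}$ for any $\kappa<\sqrt6-1$. Theorem 3 concerns the worst envelope of class (2), and a particular profile may be described more accurately.

## 6. Conclusion

We showed that the two-parameter expansions for the Klein–Gordon equation converge below the first multiwave resonance. Their sum is an envelope equation with an exponentially small error, uniformly in independent amplitude and spectral width. The best exponent is given by (3). It depends on the nonlinearity only through whether $f$ is odd. The results concern small analytic envelopes and Cauchy data determined by the envelope. We have not optimized the constants $\varepsilon_0$ and $T$, and we make no statement beyond the times in (19).

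## Appendix

We construct the modes (22). The rationality argument and the limit $R\to\infty$ below are taken from the study of tree amplitudes by Gabai et al. [20].

Describe a mode with $\tau_j=\pm1$ by $X_j=E_j+Q_j$. Then $E_j-Q_j=1/X_j$, the sign of $X_j$ is $\tau_j$, and
$$\Delta_I=1-\sum_{j\in I}X_j\sum_{j\in I}X_j^{-1}.$$
The condition $\Delta=0$ means that one more variable $X_{L+1}$ can be added so that $\sum X_j=\sum X_j^{-1}=0$.

Iteration of (21) expresses $-\mathcal M$ as a sum over trees with $L+1$ labelled ends. A vertex with $p+1$ edges contributes $-p!\,\alpha_p$. An internal edge contributes $1/\Delta_I$, where $I$ is the set of ends on either side of it. This sum is symmetric in all $L+1$ variables.

Put $J=L-1$, and take $X_1,\dots,X_J$ as free variables. Let $X$ be their sum and $X'$ the sum of their reciprocals. Then $X_L$ and $X_{L+1}$ are the roots of
$$\xi^2+X\xi+X/X'=0.\tag{24}$$
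Both $\mathcal M$ and the product of all $\Delta_I$ with $I\subset\{1,\dots,L+1\}$ and $2\le|I|\le J$ are symmetric in the two roots. Hence they are rational functions of $X_1,\dots,X_J$.

Let $J\ge3$ and $X_j=R^j$, with $R\to\infty$. Then $X_L\sim-R$ and $X_{L+1}\sim-R^J$. It suffices to consider subsets $I$ that do not contain $L+1$.

If $L\notin I$, then $|\Delta_I|\to\infty$. Otherwise $I=\{L\}\cup I'$, where $I'$ is a nonempty proper subset of $\{1,\dots,J\}$. Let $j_1$ be the largest element of $I'$, and $j_2$ the smallest element of its complement. We compute the sum of the $X_j$ over $I$ directly, and the sum of the $X_j^{-1}$ through the complement of $I$. There are two cases.

* If $I'=\{1,\dots,j_1\}$, the two sums are $O(R^{j_1})$ and $O(R^{-j_1-1})$. Hence $\Delta_I\to1$.
* Otherwise $j_2<j_1$, and the two sums are asymptotic to $R^{j_1}$ and $-R^{-j_2}$. Hence $|\Delta_I|\to\infty$.

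In particular, no $\Delta_I$ vanishes identically. The only trees that survive in the limit are chains whose vertices take consecutive blocks of $1,\dots,J$. A block of length $p-1$ has weight $-p!\,\alpha_p$. Therefore $-\mathcal M$ tends to the coefficient of $y^J$ in
$$\frac1{1+G(y)},\qquad G(y)=\sum_{p=2}^Pp!\,\alpha_py^{p-1}.$$

If $f$ is odd, this function is even. If $f$ is not odd, its odd part is nonzero. In either case, its part with the parity of $m$ is a nonzero rational function that vanishes at infinity. Such a function has infinitely many nonzero Taylor coefficients. We can thus fix $J\ge m$ with $J\equiv m\pmod2$ and $\mathcal M\not\equiv0$. Then $\mathcal M$ and all the $\Delta_I$ are nonzero on a dense open subset of $\mathbb R^J$.

Choose points of this subset that approach a point with $(J+m)/2$ coordinates equal to $1$ and the others equal to $-1$. Then $q_1,\dots,q_J\to0$ and $X,X'\to m$. The roots of (24) are real, and we take for $X_L$ the one tending to $-m/2+\sqrt{m^2/4-1}$. For this mode $\tau_L=-1$ and $Q_L\to\sqrt{m^2/4-1}$, so $q_L\to\kappa_*$ by (8). Thus $n=m-1$ and $S\to\kappa_*$, which proves (22).
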